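\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title{Extended Rees Algebras and Depth of Fiber Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\newcommand{\HH}[2]{\operatorname{H}^{#1}(#2)}
\newcommand{\HI}[3]{\operatorname{H}^{#1}_{#2}(#3)}

\def\ls{\leqslant}
\def\gs{\geqslant}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fM{\mathfrak{M}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\F{\mathcal F}
\def\G{\mathcal G}
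\def\N{\mathcal N}
\def\R{\mathcal R}
\def\T{\mathcal T}
\def\Z{\mathcal Z}

\begin{document}

\begin{abstract}
The fiber cone of an ideal is the quotient of the extended Rees algebra by the ideal $(\fm,t^{-1})$. By estimating the depth of this ideal, we obtain short proofs of the three main theorems of J.~Monta\~no on fiber cones of ideals with Artin-Nagata properties. A single induction yields both the criterion for Cohen-Macaulayness and the bound on the reduction number. For ideals of almost Goto-minimal $j$-multiplicity, a length count in codimension one replaces the Ratliff-Rush filtration and Sally's machine, and shows that the depth assumptions on the powers of the ideal are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a Cohen-Macaulay local ring $(R,\fm)$ of dimension $d$ with infinite residue field, and let $J$ be a minimal reduction of $I$. The fiber cone $\F(I)=\bigoplus_{n\gs0}I^n/I^n\fm$ is a quotient of the associated graded algebra $\G(I)$ and of the Rees algebra $\R(I)$, but in general its depth is not determined by theirs. The situation improves when $I\fm$ is close to $J\fm$.

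For $\fm$-primary ideals, S.~Goto studied the three algebras when $I\fm=J\fm$ (see \cite{Go}). A.~Jayanthan and J.~Verma treated the case $\lambda(I\fm/J\fm)=1$, where they showed that $\depth\G(I)\gs d-2$ forces $\depth\F(I)\gs d-1$ (see \cite{JV}, and \cite{JN} for smaller depths). Following the work of C.~Polini and Y.~Xie on the $j$-multiplicity \cite{PX}, J.~Monta\~no extended these results in \cite{Mo} to ideals of analytic spread $s$ that satisfy the residual conditions $G_s$ and $AN_{s-2}^-$. His paper has three main theorems, and our goal is to give a simpler proof of each of them.

All three proofs start from the exact sequence
\begin{equation}\label{basic}
0\longrightarrow \N(I)\longrightarrow \T(I)\longrightarrow \F(I)\longrightarrow 0,
\end{equation}
where $\T(I)=R[It,t^{-1}]$ and $\N(I)=(\fm,t^{-1})\T(I)$. Since $\depth\T(I)=\depth\G(I)+1$, what is needed is a lower bound for $\depth\N(I)$.

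The paper is organized as follows. Section 2 contains the notation and two general facts about depth. In Section 3 we recall the residual conditions and the few consequences of them that we use. In Section 4 we prove the first two theorems, which are \cite[4.2]{Mo} and \cite[4.8]{Mo}. In the statements below $I$ has analytic spread $s$, grade $g$, and reduction number $r$, and it satisfies $G_s$ and $AN_{s-2}^-$.

\medskip

\noindent{\bf Theorem \ref{first}.} {\it If $J\cap I^n\fm=JI^{n-1}\fm$ for $2\ls n\ls r_J(I)$, then the following are equivalent:
\begin{enumerate}
\item[i)] $\F(I)$ is Cohen-Macaulay.
\item[ii)] $\depth\G(I)\gs s-1$.
\item[iii)] $\depth\R(I)\gs s$.
\end{enumerate}}

\medskip

\noindent{\bf Theorem \ref{second}.} {\it Suppose $I\fm=J\fm$, and consider the conditions:
\begin{enumerate}
\item[i)] $\R(I)$ is Cohen-Macaulay.
\item[ii)] $\G(I)$ is Cohen-Macaulay.
\item[iii)] $\F(I)$ is Cohen-Macaulay and $a(\F(I))\ls 1-g$.
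\item[iv)] $r\ls s-g+1$.
\end{enumerate}
One has \textnormal{ii)} $\Rightarrow$ \textnormal{iii)} $\Rightarrow$ \textnormal{iv)}, and \textnormal{i)} $\Leftrightarrow$ \textnormal{ii)} when $g\gs2$. If $\depth R/I^j\gs d-g-j+1$ for $1\ls j\ls s-g+1$, then also \textnormal{iv)} $\Rightarrow$ \textnormal{ii)}.}

\medskip

In \cite{Mo} the first theorem is proved by repeatedly factoring out a regular sequence and the annihilator of $I$, checking that the residual conditions survive. The second needs a separate argument, which uses specialization of generic elements, a reduction to the case $s=d$, and the formula of \cite{SUV} for $a(\G(I))$. Here the ring never changes, and both theorems are read off from one inequality for local cohomology, namely \eqref{step} below.

In Section 5 we prove the third theorem in a stronger form.

\medskip

\noindent{\bf Theorem \ref{third}.} {\it If $\lambda(I\fm/J\fm)=1$, then for every $c\ls s-1$,
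$$\depth\F(I)\gs c\quad\Longleftrightarrow\quad\depth\G(I)\gs c-1.$$
In particular, if $s=d$, the ideal $I$ is of almost Goto-minimal $j$-multiplicity, and $\depth\G(I)\gs d-2$, then $\depth\F(I)\gs d-1$.}

\medskip

The last assertion is \cite[5.3]{Mo} without its assumptions on $\depth R/I$ and $\depth R/I^2$. The proofs in \cite{JV} and \cite{Mo} follow the solution of Sally's conjecture by M.~E.~Rossi and G.~Valla (see \cite{RV2}, \cite{Ro}). They cut down to dimension two with superficial elements, bound a reduction number by means of the Ratliff-Rush filtration, and return by Sally's machine. Our argument uses none of these tools. Section 6 contains two examples, one of which is Sally's conjecture itself.

Apart from textbook facts we quote three results, all of them older than \cite{Mo} and quoted there for the same purposes. The height estimates in Proposition \ref{heights} are used throughout. The Trung-Ikeda criterion and a theorem of Johnson and Ulrich are used only in Theorem \ref{second}, for i) $\Leftrightarrow$ ii) and for iv) $\Rightarrow$ ii) respectively.

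\section{Preliminaries}

Throughout, $(R,\fm,k)$ is a Cohen-Macaulay local ring of dimension $d$ with $k$ infinite, and $I$ is a proper ideal of grade $g$ and analytic spread $s=\dim\F(I)$, so that $g\ls s\ls d$. We write $\lambda$ for length. For a minimal reduction $J$ of $I$, the least $n$ with $I^{n+1}=JI^n$ is denoted by $r_J(I)$, and the reduction number $r$ is the minimum of these integers. Every minimal reduction $J$ is generated by $s$ elements that are linearly independent modulo $I\fm$, and $\F(J)$ is a polynomial ring in $s$ variables over $k$ (see \cite[Chapter 8]{SH}).

Put $u=t^{-1}$, and let $I_n=I^n\fm$ for $n\gs0$ and $I_n=R$ for $n<0$. We consider
$$\T(I)=R[It,u],\qquad \N(I)=(\fm,u)\T(I)=\bigoplus_{n\in\mathbb Z}I_nt^n,\qquad \Z(I)=\N(I)/u\N(I).$$
Thus $\T(I)/u\T(I)=\G(I)$ and $\T(I)/\N(I)=\F(I)$. The use of the filtration $\{I_n\}$ to study fiber cones goes back at least to \cite{CZ}; see also \cite[Chapter 5]{RV1}.

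Once $J$ is fixed, all of these are finitely generated graded modules over $B=R[Jt,u]$. Unless otherwise indicated, depth and local cohomology $\HH{j}{-}$ of $B$-modules refer to the homogeneous maximal ideal $\fM=(\fm,Jt,u)B$. For $\G(I)$ and $\F(I)$ this gives the usual notions. Since $u$ is regular on $\T(I)$ and $\N(I)$,
$$\depth\T(I)=\depth\G(I)+1\qquad\text{and}\qquad\depth\N(I)=\depth\Z(I)+1.$$
We set $a_j(M)=\sup\{n:\HH{j}{M}_n\neq0\}$, which is $-\infty$ when $\HH{j}{M}=0$. The $a$-invariants of the two algebras are $a(\G(I))=a_d(\G(I))$ and $a(\F(I))=a_s(\F(I))$.

Part (1) of the next proposition is a form of \cite[5.1]{RV1}, and part (2) is due to Huckaba and Marley \cite{HM}. Both have short proofs in terms of $\T(I)$.

\begin{prop}\label{compare}
Let $c\ls d$ be an integer.
\begin{enumerate}
\item If $\depth\N(I)\gs c+1$, then $\depth\F(I)\gs c$ if and only if $\depth\G(I)\gs c-1$.
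\item $\depth\R(I)\gs c$ if and only if $\depth\G(I)\gs c-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The condition on $\G(I)$ says that $\depth\T(I)\gs c$, so (1) is the depth lemma applied to \eqref{basic}.

For (2), let $\fa=(\fm,Jt)R[Jt]$. The module $\T(I)/\R(I)=\bigoplus_{n<0}Rt^n$ is $Jt$-torsion and free over $R$, so its local cohomology with support in $\fa$ vanishes below $d$. Hence $\HI{j}{\fa}{\R(I)}\cong\HI{j}{\fa}{\T(I)}$ for $j<d$. It follows that $\depth\R(I)\gs c$ if and only if $\depth\T(I)_\fq\gs c$ for every prime $\fq$ of $B$ containing $\fa$. If $u\notin\fq$ this inequality is automatic, because $\T(I)_\fq$ is then a localization of $R[t,u]$ at a prime containing $\fm$. The only remaining prime is $\fM$.
\end{proof}

The following is a standard device (compare \cite{Tr}). The point is that its right-hand side may be $-\infty$, so it controls depth and $a$-invariants at once.

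\begin{lemma}\label{tool}
Let $M$ be a graded $B$-module and $z\in B_1$. For every $j$,
$$a_j(M)\ls\max\{a_j(0:_Mz),\ a_{j-1}(M/zM)-1\}.$$
\end{lemma}

\begin{proof}
There are exact sequences
$$\HH{j}{0:_Mz}_n\to\HH{j}{M}_n\to\HH{j}{zM}_{n+1}\quad\text{and}\quad\HH{j-1}{M/zM}_{n+1}\to\HH{j}{zM}_{n+1}\to\HH{j}{M}_{n+1}.$$
They show that $z$ is injective on $\HH{j}{M}_n$ for all $n$ larger than the maximum. As every element of $\HH{j}{M}$ is killed by a power of $z$, these components are zero.
\end{proof}

\section{Artin-Nagata Properties}

The ideal $I$ satisfies $G_s$ if $I_\fp$ is generated by at most $\height\fp$ elements for all $\fp\in V(I)$ of height less than $s$. A {\it geometric $i$-residual intersection} of $I$ is a proper ideal $K=(x_1,\ldots,x_i):I$, with $x_1,\ldots,x_i\in I$, such that $\height K\gs i$ and $\height(I+K)\gs i+1$. The property $AN_{s-2}^-$ asks that $R/K$ be Cohen-Macaulay for all such $K$ with $i\ls s-2$.

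Given a sequence $x_1,\ldots,x_s$, we write $J_i=(x_1,\ldots,x_i)$. The unit ideal has infinite height.

\begin{prop}[{\cite[1.11]{U}, \cite[2.3]{JU}, \cite[3.1]{PX}}]\label{heights}
Assume $I$ satisfies $G_s$ and $AN_{s-2}^-$. Every minimal reduction of $I$ has generators $x_1,\ldots,x_s$ such that
$$\height(J_i:I)\gs i\ \text{ for }0\ls i\ls s\qquad\text{and}\qquad\height\big(I+(J_i:I)\big)\gs i+1\ \text{ for }0\ls i<s.$$
Moreover, $s$ general elements of $I$ generate a minimal reduction and satisfy these inequalities.
\end{prop}

The residual conditions enter our arguments through the next lemma. It is well known (see \cite[1.7]{U}), and we include the proof for convenience.

\begin{lemma}\label{seq}
In the setting of Proposition \ref{heights}, the following hold for $0\ls i<s$:
\begin{enumerate}
\item $\depth R/J_i\gs d-i$,
\item $(J_i:x_{i+1})\cap I=J_i$,
\item $J_i:x_{i+1}=J_i$ if $i<g$.
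\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for $i=0$. Assume it for some $i<s$ and let $\fp\in\Ass(R/J_i)$, so that $\height\fp\ls i$. If $I\subseteq\fp$, then $J_i:I\not\subseteq\fp$ and so $I_\fp=(J_i)_\fp$. If $I\not\subseteq\fp$, then $J_{i+1}:I\not\subseteq\fp$ gives $(J_{i+1})_\fp=I_\fp=R_\fp$, and so $x_{i+1}\notin\fp$. Either way (2) holds at $\fp$, hence it holds in $R$. For $i<g$ only the second case occurs, which gives (3).

By (2) we have $J_i:x_{i+1}=J_i:I$, so $J_{i+1}/J_i\cong R/(J_i:I)$. If $i\ls s-2$ this module is Cohen-Macaulay, and its dimension is at least $d-i$ because it is a nonzero submodule of $R/J_i$. The depth lemma now gives (1) for $i+1$.
\end{proof}

\begin{remark}\label{goto}
Let $s=d>0$, let $x_1,\ldots,x_d$ be general in $I$, and set $K=J_{d-1}:I^\infty$ and $\overline R=R/K$. In \cite{Mo} the ideal $I$ is said to be of {\it Goto-minimal}, respectively {\it almost Goto-minimal}, {\it $j$-multiplicity} if $\overline{I\fm}/\overline{x_d\fm}$ has length $0$, respectively $1$. Assume $G_d$ and $AN_{d-2}^-$. Applying Lemma \ref{seq}, (2) repeatedly, we get $K\cap I=J_{d-1}$, whence $K\cap I\fm=J_{d-1}\fm$. Therefore
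$$\overline{I\fm}/\overline{x_d\fm}\cong I\fm/J\fm\qquad\text{for }J=(x_1,\ldots,x_d),$$
and the two notions mean that $I\fm=J\fm$, respectively $\lambda(I\fm/J\fm)=1$, for such $J$.
\end{remark}

\section{Cohen-Macaulay Fiber Cone}

Both theorems of this section follow from the next proposition. Its depth statement corresponds to \cite[4.1]{Mo}, and the first paragraph of the proof is the usual induction for intersection formulas, which appears there too.

\begin{prop}\label{key}
Assume $I$ satisfies $G_s$ and $AN_{s-2}^-$, and let $J$ be a minimal reduction of $I$.
\begin{enumerate}
\item If $J\cap I^n\fm=JI^{n-1}\fm$ for $2\ls n\ls r_J(I)$, then $\depth\N(I)\gs s+1$.
\item If $I\fm=J\fm$, then $a_j(\Z(I))\ls-g$ for every $j$.
\item In any case, $\depth\N(J)\gs s+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose generators of $J$ as in Proposition \ref{heights}. The hypothesis of (2) implies that of (1), so assume the latter. We claim that
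\begin{equation}\label{vv}
J_i\cap I_n=J_iI_{n-1}\qquad\text{for }0\ls i\ls s\text{ and }n\in\mathbb Z.
\end{equation}
This is trivial for $n\ls0$, and for $n=1$ it holds because the $x_i$ are linearly independent modulo $I\fm$. For $i=s$ and $n\gs2$ it holds by hypothesis, or because $I_n=JI_{n-1}$ when $n>r_J(I)$. In the remaining cases we use induction on $n$ and descending induction on $i$. An element of $J_i\cap I_n\subseteq J_{i+1}I_{n-1}$ has the form $v+x_{i+1}w$ with $v\in J_iI_{n-1}$ and $w\in I_{n-1}\subseteq I$. By Lemma \ref{seq}, (2), we have $w\in J_i\cap I_{n-1}=J_iI_{n-2}$, and the claim follows.

Let $N_i=\N(I)/(x_1t,\ldots,x_it)\N(I)$ and $Z_i=N_i/uN_i$. By \eqref{vv},
$$N_i=\bigoplus_{n\in\mathbb Z}\frac{I_n+J_i}{J_i}\,t^n\ \subseteq\ (R/J_i)[t,u].$$
For $i<s$ put $W_i=(J_i:x_{i+1})/J_i\subseteq\fm/J_i$. The kernel of $x_{i+1}t$ on $N_i$ is $W_i$ in each degree $n\ls0$, and it is zero in positive degrees by Lemma \ref{seq}, (2). So we have an exact sequence
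$$0\longrightarrow W_i[u]\longrightarrow N_i\xrightarrow{\ x_{i+1}t\ }N_i(1)\longrightarrow N_{i+1}(1)\longrightarrow0.$$
It stays exact modulo $u$, since $u$ is regular on every term. Thus, with $W_i$ placed in degree zero, Lemma \ref{tool} gives
\begin{equation}\label{step}
a_j(Z_i)\ls\max\{a_j(W_i),\ a_{j-1}(Z_{i+1})-1\}.
\end{equation}

(1) By Lemma \ref{seq}, (1), we have $\depth R/J_i\gs s-i$ for $0\ls i\ls s$, the case $i=s$ being trivial. The exact sequence
$$0\longrightarrow W_i\longrightarrow R/J_i\xrightarrow{\ x_{i+1}\ }R/J_i\longrightarrow R/J_{i+1}\longrightarrow0$$
then shows that $\depth W_i\gs s-i$. By \eqref{step} and descending induction, $\depth Z_i\gs s-i$ for all $i$. As $Z_0=\Z(I)$, we get $\depth\N(I)\gs s+1$.

(2) If $I\fm=J\fm$, then $Z_s$ vanishes in positive degrees. It is $Jt$-torsion and killed by $u$, so $\HH{j}{Z_s}=\HI{j}{\fm}{Z_s}$ and $a_j(Z_s)\ls0$ for all $j$. Likewise $a_j(W_i)\ls0$. Hence \eqref{step} gives $a_j(Z_g)\ls0$ for all $j$. For $i<g$ we have $W_i=0$ by Lemma \ref{seq}, (3), so each of the last $g$ steps lowers the bound by one.

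(3) The proof of (1) used the residual conditions only through the conclusions of Lemma \ref{seq}. These remain true when $I$ is replaced by $J$, and $r_J(J)=0$.
\end{proof}

\begin{thm}\label{first}
Let $R$ be a Cohen-Macaulay local ring with infinite residue field, and let $I$ be an ideal of analytic spread $s$ satisfying $G_s$ and $AN_{s-2}^-$. If a minimal reduction $J$ satisfies $J\cap I^n\fm=JI^{n-1}\fm$ for $2\ls n\ls r_J(I)$, then the following are equivalent:
\begin{enumerate}
\item[i)] $\F(I)$ is Cohen-Macaulay.
\item[ii)] $\depth\G(I)\gs s-1$.
\item[iii)] $\depth\R(I)\gs s$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{key}, (1), we may apply both parts of Proposition \ref{compare} with $c=s$.
\end{proof}

For the second theorem we recall two known results.

\begin{thm}[Trung-Ikeda \cite{TI}]\label{TI}
If $g>0$, then $\R(I)$ is Cohen-Macaulay exactly when $\G(I)$ is Cohen-Macaulay with $a(\G(I))<0$.
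\end{thm}

\begin{thm}[Johnson-Ulrich {\cite[Section 3]{JU}}]\label{JU}
Assume $I$ satisfies $G_s$, $AN_{s-2}^-$, and $\depth R/I^j\gs d-g-j+1$ for $1\ls j\ls s-g+1$. If $r\ls s-g+1$, then $\G(I)$ is Cohen-Macaulay.
\end{thm}

\begin{thm}\label{second}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$ with infinite residue field. Let $I$ be an ideal of analytic spread $s$, grade $g$, and reduction number $r$, satisfying $G_s$ and $AN_{s-2}^-$. Suppose $I\fm=J\fm$ for a minimal reduction $J$, and consider the conditions:
\begin{enumerate}
\item[i)] $\R(I)$ is Cohen-Macaulay.
\item[ii)] $\G(I)$ is Cohen-Macaulay.
\item[iii)] $\F(I)$ is Cohen-Macaulay and $a(\F(I))\ls 1-g$.
\item[iv)] $r\ls s-g+1$.
\end{enumerate}
One has \textnormal{ii)} $\Rightarrow$ \textnormal{iii)} $\Rightarrow$ \textnormal{iv)}, and \textnormal{i)} $\Leftrightarrow$ \textnormal{ii)} when $g\gs2$. If $\depth R/I^j\gs d-g-j+1$ for $1\ls j\ls s-g+1$, then also \textnormal{iv)} $\Rightarrow$ \textnormal{ii)}.
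\end{thm}

\begin{proof}
ii) $\Rightarrow$ iii): The ring $\F(I)$ is Cohen-Macaulay by Theorem \ref{first}. Since $\depth\T(I)=d+1>s$, the sequence \eqref{basic} embeds $\HH{s}{\F(I)}$ in $\HH{s+1}{\N(I)}$, and the image is killed by $u$. On the other hand, the exact sequence
$$\HH{s}{\Z(I)}_{n-1}\longrightarrow\HH{s+1}{\N(I)}_n\xrightarrow{\ u\ }\HH{s+1}{\N(I)}_{n-1}$$
and Proposition \ref{key}, (2) show that $u$ is injective in degrees $n>1-g$. Hence $a(\F(I))\ls1-g$.

iii) $\Rightarrow$ iv): The $s$ generators of $Jt$ form a regular sequence on $\F(I)$, and by Nakayama's lemma the quotient has top degree $r_J(I)$. Thus $r\ls r_J(I)=a(\F(I))+s\ls s-g+1$.

i) $\Leftrightarrow$ ii): By Theorem \ref{TI} it suffices to show that ii) implies $a(\G(I))<0$. Reducing \eqref{basic} modulo $u$ gives an exact sequence $\Z(I)\to\G(I)\to\F(I)\to0$ of modules over $\G(J)$. This ring has dimension $d$, so $\HH{d}{-}$ is right exact on its modules. By Proposition \ref{key}, (2) and iii),
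$$a(\G(I))\ls\max\{a_d(\Z(I)),\ a_d(\F(I))\}\ls1-g<0.$$

The last assertion is Theorem \ref{JU}.
\end{proof}

By Remark \ref{goto}, Theorems \ref{first} and \ref{second} apply to every ideal of Goto-minimal $j$-multiplicity that satisfies $G_d$ and $AN_{d-2}^-$.

\section{Almost Cohen-Macaulay Fiber Cone}

We now allow $I\fm/J\fm$ to have length one, and show that the bound for $\depth\N(I)$ drops by at most one. The quotient $\N(I)/\N(J)$ is a version of the Sally module of W.~Vasconcelos \cite{Va}, and the filtration we put on it is that of M.~Vaz Pinto (see \cite{VP}, \cite{CPV}). The idea of the proof is that the first $e$ factors of this filtration are free, where $e$ is the rank, and that a length count in codimension one leaves no room for any others.

We will use the inequality
\begin{equation}\label{isch}
\depth M_\fq\gs\depth M-\dim B/\fq
\end{equation}
for a finitely generated graded $B$-module $M$ and a homogeneous prime $\fq$. It follows from Ischebeck's lemma \cite[17.1]{Ma}.

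\begin{prop}\label{almost}
Assume $I$ satisfies $G_s$ and $AN_{s-2}^-$. If $\lambda(I\fm/J\fm)=1$ for a minimal reduction $J$, then $\depth\N(I)\gs s$.
\end{prop}

\begin{proof}
Write $N=\N(I)$, $\fp=(\fm,u)B$, and $P=B/\fp=\F(J)$. Choose $y\in I$ and $b\in\fm$ with $I\fm=J\fm+(yb)$, and define graded $B$-submodules of $N$ by
$$M_0=\N(J),\qquad M_{n+1}=M_n+ytM_n.$$
Since $I^n\fm=(J,y)^n\fm$ for all $n$, this chain reaches $N$. As $M_0$ is generated by $\fm$ and $u$, the module $M_1/M_0$ is generated by $ybt$, and this class is killed by $\fm$ and $u$. Moreover, multiplication by $yt$ maps $M_n/M_{n-1}$ onto $M_{n+1}/M_n$. Hence there is an $e\gs0$ such that, up to shifts,
$$M_n/M_{n-1}\cong P\ \text{ for }1\ls n\ls e,\qquad M_n/M_{n-1}\text{ is a proper quotient of }P\ \text{ for }n>e.$$
By Proposition \ref{key}, (3) we have $\depth M_0\gs s+1$, and so $\depth M_e\gs s$. It suffices to show that $M_e=N$.

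Suppose not, and let $\fq$ be a minimal prime of $N/M_e$. It is homogeneous and properly contains $\fp$, so $h=\dim P_\fq\gs1$ and $\dim B/\fq=s-h$. {\it We localize everything at $\fq$} and keep the notation. By \eqref{isch}, and because $u\in\fq$ is regular on $N$,
$$\depth M_0\gs h+1,\qquad\depth M_e\gs h,\qquad\depth N\gs1.$$
Since $N/M_e$ has depth zero, the depth lemma forces $h=1$. Thus $P$ is a discrete valuation ring. Let $f\in\fq$ lift a uniformizer.

The module $S=N/M_0$ has positive depth, again by the depth lemma, and its support lies in $\{\fp,\fq\}$. So $f$ is regular on $S$. The function $X\mapsto\lambda(X/fX)-\lambda(0:_Xf)$ is additive on finitely generated modules with such support. It takes the value $1$ on $P$ and $0$ on proper quotients of $P$. Therefore
$$\lambda\big(N/(M_0+fN)\big)=\lambda(S/fS)=e.$$
Now consider the chain $L_n=M_n+fN$, which ends at $N$. It satisfies $L_{n+1}=L_n+ytL_n$, so once two consecutive terms agree it is constant. Hence it increases strictly until it reaches $N$, and $\lambda(N/L_0)=e$ gives $L_e=N$. By Nakayama's lemma $M_e=N$, contrary to the choice of $\fq$.
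\end{proof}

\begin{thm}\label{third}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$ with infinite residue field, and let $I$ be an ideal of analytic spread $s$ satisfying $G_s$ and $AN_{s-2}^-$. If $\lambda(I\fm/J\fm)=1$ for a minimal reduction $J$, then for every $c\ls s-1$,
$$\depth\F(I)\gs c\quad\Longleftrightarrow\quad\depth\G(I)\gs c-1.$$
In particular, if $s=d$, the ideal $I$ is of almost Goto-minimal $j$-multiplicity, and $\depth\G(I)\gs d-2$, then $\depth\F(I)\gs d-1$.
\end{thm}

\begin{proof}
Combine Propositions \ref{almost} and \ref{compare}, (1). For the last assertion use Remark \ref{goto} and take $c=d-1$.
\end{proof}

\section{Examples}

An $\fm$-primary ideal has $s=g=d$ and satisfies $G_d$ and $AN_{d-2}^-$ automatically. We close with two examples of this kind.

\begin{example}
Let $I=\fm$ and assume $\lambda(\fm^2/J\fm)=1$. Here $\N(\fm)=u\T(\fm)\cong\T(\fm)(1)$, so Proposition \ref{almost} says that $\depth\G(\fm)\gs d-1$. This is Sally's conjecture, proved by Rossi and Valla \cite{RV2} and independently by Wang \cite{Wa}.
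\end{example}

\begin{example}
The following example is due to Rossi (see \cite[Section 4]{JV}). In $R=k[[x,y,z]]$ let $J=(y^2-x^2,\,z^2-y^2,\,xy)$ and $I=J+(yz,\,zx)$. Then $J$ is a minimal reduction of $I$, $\lambda(I\fm/J\fm)=1$, and $\depth\G(I)=0$. Theorem \ref{third} with $c=1$ and $c=2$ gives $\depth\F(I)=1$, which was found in \cite{JV} by a direct computation.
\end{example}

\end{document}
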